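\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{pro}[Thm]{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\MC}{\operatorname{Def}}
\newcommand{\Susy}{\operatorname{Susy}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\lecture}[1]{\section*{LECTURE #1}\stepcounter{section}%
\addcontentsline{toc}{section}{Lecture #1}}

\begin{document}

\begin{center}
{\LARGE\bf Local $N=2$ Supersymmetry\\[2mm] beyond Generalized Complex Geometry}
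\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\centerline{\bf Abstract}
\medskip
Zabzine showed that the string super phase space has a second supersymmetry exactly when the target is generalized complex, provided that the generator contains no dimensionful parameter. We remove this proviso and allow every generator given by a formal derivative expansion. Such a generator begins with a real function $W$. When $W$ is Morse--Bott with nonempty critical set $Z$, we classify the generators up to canonical transformations. They exist if and only if $Z$ is generalized complex. In particular, every manifold admits one. At an arbitrary critical point, $W$ must formally be a quadratic form plus the real part of a holomorphic function, and for finite Milnor numbers this condition is sufficient. Finally, all the supersymmetries in the classification lift to the chiral de Rham complex, with no Calabi--Yau condition.

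\section*{Introduction}

The purpose of these notes is to find out what $N=2$ supersymmetry requires of a target manifold $M$ when locality is the only assumption on the second generator.

Generalized complex geometry was introduced by Hitchin \cite{Hit} and developed by Gualtieri \cite{Gua}. Its world-sheet realization was found in \cite{LMTZ}. In \cite{Z1,Z2} Zabzine proved the model independent statement that the phase space $\Pi T^*\mathcal LM$ has $N=2$ supersymmetry if and only if $M$ is generalized complex; see also \cite{Gut}. At the quantum level, Heluani and Zabzine \cite{HZ} constructed an $N=2$ superconformal structure on the chiral de Rham complex of a generalized Calabi--Yau manifold, extending \cite{MSV,BHS}. In all these works the second generator has the same scaling dimension as the first. This excludes both superpotentials and higher derivative terms.

We admit all such terms. The lowest one is a function $W$ on $M$, which we call the superpotential. There are three results.
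\begin{itemize}
\item Theorem \ref{A} classifies the supersymmetries with a Morse--Bott superpotential. Only the critical manifold has to be generalized complex. The case $W=0$ extends Zabzine's correspondence to all orders in derivatives. The case of a Morse function gives a second supersymmetry on every manifold.
\item Theorem \ref{B} treats degenerate critical points. There supersymmetry forces the degenerate part of $W$ to be the real part of a holomorphic series, although no complex structure is given in advance.
\item Theorem \ref{C} shows that the supersymmetries of Theorem \ref{A} have no anomaly. In particular the two supercharges exist on the chiral de Rham complex of every twisted generalized complex manifold.
\end{itemize}

Several ingredients come from earlier work. The Maurer--Cartan elements in Theorem \ref{A} belong to the extended moduli space of Witten and Barannikov--Kontsevich \cite{BK}. In generalized geometry they were studied in \cite{Li,Pes}, in connection with deformations of the topological model. Here they turn out to govern the full real $N=2$ algebra. The use of graded Lie algebras to classify derivative expansions follows Getzler \cite{Get}; for a homological treatment of supersymmetric deformations see \cite{MS}. That a Goldstone fermion can supply a missing supersymmetry is known from \cite{VA,BG}. This mechanism operates where $dW\neq0$, and our problem is to continue it across the critical set. For two-derivative $N=(2,2)$ actions, holomorphy of the superpotential was derived in \cite[Appendix A]{LRUZ}.

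The material is divided into three lectures. Lecture 1 contains the deformation theory. Lecture 2 sets up the phase space problem and proves the classification. Lecture 3 deals with degenerate critical points and with quantization.

A word on conventions. The manifold $M$ is connected and carries a closed three-form $H$. Generalized complex structures are twisted by $H$ or by its restriction. Commutators are graded, and factors of $i$ are absorbed so that $D^2=\partial$. Derivative expansions are formal series, and we make no claim about their convergence.

\tableofcontents

\lecture{1}

We begin with a tool for comparing two nonlinear equations through their linearizations. Then we define the geometric objects which will appear in the classification.

\subsection{Maurer--Cartan equation}

\begin{Def}
A deformation problem of type $\epsilon=\pm1$ is a real $\mathbb Z$-graded Lie algebra $\g$, with a square zero derivation $d$ of degree $\epsilon$ and a central cycle $c\in\g^2$. For $\epsilon=1$ we require $c=0$. A solution is a series $X=\sum_{n\geq1}X_n$, $X_n\in\g^{\epsilon+2n}$, such that
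\begin{equation}\label{mc}
dX+\tfrac12[X,X]=c .
\end{equation}
A series $Y=\sum_{n\geq1}Y_n$, $Y_n\in\g^{2n}$, acts by the gauge transformation $d+X\mapsto e^{\operatorname{ad}Y}(d+X)$. The set of gauge classes of solutions is $\MC(\g)$.
\end{Def}

A morphism preserves the grading, the bracket, $d$ and $c$. We call it an {\it equivalence} if it is bijective on $H^k$ for all $k\geq2$, and also for $k=1$ when $\epsilon=-1$. The next statement is a variant of the Goldman--Millson theorem \cite{GM}. We prove it because of the term $c$.

\begin{pro}\label{compare}
An equivalence $\varphi:\g\to\g'$ induces a bijection $\MC(\g)\to\MC(\g')$.
\end{pro}

\pf Call $n$ the order of $X_n$ and of $Y_n$. At order $n$, equation (\ref{mc}) reads
$$dX_n=o_n,\qquad o_n=\delta_{n2}\,c-\tfrac12\sum_{0<i<n}[X_i,X_{n-i}].$$
Here $o_1=0$. If the equation holds below order $n$, the Jacobi identity gives $do_n=0$. The transformation $e^{Y_n}$ changes $X_n$ by $-dY_n$ and does not affect lower orders.

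Let $X'$ be a solution in $\g'$. Suppose that $X_1,\dots,X_{n-1}$ solve the equations in $\g$ below order $n$, and that $\varphi X_i=X_i'$ for $i<n$. Then $\varphi o_n=dX_n'$, so $o_n=dX_n$ for some $X_n$. The difference $X'_n-\varphi X_n$ is a cycle. After adding a cycle to $X_n$ it becomes a boundary, and a gauge transformation of order $n$ removes it. Induction proves surjectivity.

Now let $X,\tilde X$ be solutions in $\g$ with $e^{Y'}\cdot\varphi X=\varphi\tilde X$. Suppose that below order $n$ we have $X=\tilde X$ and $Y'=0$. The cycle $X_n-\tilde X_n$ maps to $dY'_n$, so it equals $dY_n$ for some $Y_n$. After adding a cycle to $Y_n$ we have $Y'_n-\varphi Y_n=d\zeta$ for some $\zeta$. The element $V=d\zeta+[\varphi X,\zeta]$ generates a transformation fixing $\varphi X$, because $(d+\operatorname{ad}\varphi X)^2=\operatorname{ad}\varphi c=0$. Replace $X$ by $e^{Y_n}\cdot X$, and $e^{Y'}$ by $e^{Y'}e^{-V}e^{-\varphi Y_n}$. The assumptions then hold below order $n+1$. Composing these transformations for all $n$ takes $X$ to $\tilde X$. $\Box$

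\subsection{Extended generalized complex structures}

Let $E=TM\oplus T^*M$, with the pairing $(v+\xi,v'+\xi')=i_v\xi'+i_{v'}\xi$ and the $H$-twisted Dorfman bracket $*$. We write $e(f)$ for the derivative of a function $f$ along the vector part of $e\in\Gamma(E)$.

A generalized complex structure is a skew endomorphism $\J$ of $E$ with $\J^2=-1$ whose $+i$-eigenbundle $L$ is closed under $*$. The pairing identifies $\bar L$ with $L^*$. The spaces
$$\mathfrak a^k=\Gamma(\wedge^{k+1}\bar L)$$
carry the Lie algebroid differential $d_L$ and the Schouten bracket of $\bar L$. They form a differential graded Lie algebra \cite{LWX,Gua}, hence a problem of type $+1$. Its cohomology in degree $k$ is $H^{k+1}(L)$.

\begin{Def}
An extended generalized complex structure is a generalized complex structure $\J$ together with an element of $\MC(\mathfrak a)$, that is, a gauge class of solutions of
$$d_L\mu+\tfrac12[\mu,\mu]=0,\qquad \mu=\mu_4+\mu_6+\cdots,\qquad \mu_{2m}\in\Gamma(\wedge^{2m}\bar L).$$
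\end{Def}

The sum is finite, and $\mu=0$ is always a solution. A point has exactly one such structure.

\begin{Exa}
In real dimension four all the relevant brackets vanish for reasons of degree, so $\MC(\mathfrak a)=H^4(L)$. For a compact connected symplectic four-manifold this is $H^4(M,\C)=\C$.
\end{Exa}

\lecture{2}

In this Lecture we state and prove the classification. The proof has two parts. We first solve the problem for $W=0$, and then reduce the general case to that one on the critical manifold.

\subsection{Local functionals on $\Pi T^*\mathcal LM$}\label{setup}

The phase space is described by even superfields $\Phi^\mu$ and odd momenta $S_\mu$ on the supercircle \cite{Z2}. On a chart where $H$ is exact, a shift of $S$ removes $H$ from the symplectic form. We call the result a Darboux chart. Such charts are related by changes of coordinates and by closed $b$-transforms.

A {\it density} is a polynomial in $D^{k+1}\Phi$ and $D^kS$, $k\geq0$, with coefficients smooth in $\Phi$. We identify a superfield with its value at $\theta=0$, so this includes all such expressions in the component fields. Give $\Phi$ degree $0$, and $S$ and $D$ degree $1$. The parity of a density $a$ is then its degree $|a|$ modulo two. Let $\A_n$ be the sheaf of densities of degree $n$, and put $\A(M)=\bigoplus_n\Gamma(M,\A_n)$. The kernel of $D$, and that of $\partial$, consists of the locally constant functions.

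We write the Poisson bracket in the notation of vertex algebras,
$$\{a(\sigma),b(\sigma')\}=\sum_{n\geq0}\frac1{n!}(a_{(n)}b)(\sigma')\,\partial_{\sigma'}^n\delta(\sigma-\sigma').$$
In a Darboux chart it is determined by $(DS_\mu)_{(0)}\Phi^\nu=(S_\mu)_{(0)}D\Phi^\nu=\delta_\mu^\nu$. The operator $a_{(n)}$ has degree $|a|-2n-2$, is a derivation of the product, and obeys
$$(\partial a)_{(n)}=[\partial,a_{(n)}]=-na_{(n-1)}.$$
The operators $D$ and $a_{(0)}$ are derivations of all the operations. We have $\A_0=C^\infty$, and $\A_1=\Gamma(E)$ through $v+\xi\mapsto v^\mu S_\mu+\xi_\mu D\Phi^\mu$. In these terms \cite{AS,Hel}
\begin{equation}\label{courant}
Df=df,\qquad e_{(0)}e'=(e,e'),\qquad (De)_{(0)}f=e(f),\qquad (De)_{(0)}e'=e*e'.
\end{equation}

The local functionals $\int a=\int d\sigma\,a$ form the space $\G=\A(M)/\partial\A(M)$. It is a graded Lie algebra with $\{\int a,\int b\}=\int a_{(0)}b$ and $\deg\int a=|a|-2$. The functional $\int a$ acts on densities by $a_{(0)}$. We will use the following principle.

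\medskip
\noindent$(\ast)$ {\it A derivation of positive degree which is locally of the form $a_{(0)}$ is generated by a unique element of $\G$.}
\medskip

\noindent Indeed, if the degree is $k>0$, two local densities giving the same derivation have the same variational derivatives. They therefore differ by $\partial b$ for a unique $b\in\A_k$, and $H^1(M,\A_k)=0$.

The superspace integral is
$$\iota(a)=\int d\sigma d\theta\,a=\int Da .$$
Its image $\F=\F(M)$ is the quotient of $\A(M)$ by $D\A(M)$ and the locally constant functions. It is a subalgebra of $\G$, with $\F^k=\iota(\A_{k+1}(M))$ and
\begin{equation}\label{bracket}
\{\iota(a),\iota(b)\}=(-1)^{|a|+1}\iota\big((Da)_{(0)}b\big).
\end{equation}

The manifest supersymmetry $\Q_1\in\G^1$ has the density $DS_\mu D\Phi^\mu+S_\mu\partial\Phi^\mu$ in a Darboux chart, and it acts as $D$. The translation generator $\bP=\frac12\{\Q_1,\Q_1\}\in\F^2$ acts as $\partial$, so it is central. An odd functional $\int a$ anticommutes with $\Q_1$ if and only if it lies in $\F$, since $Da=\partial b$ implies $a=Db$.

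\subsection{Extended supersymmetry without an ansatz}

The last remark tells us the most general form of a second generator. Note also that $\A_2=\Gamma(\wedge^2E)\oplus D\A_1$, so $\F^1\cong\Gamma(\wedge^2E)$.

\begin{Def}\label{defsusy}
A local $N=2$ supersymmetry with superpotential $W\in C^\infty(M)$ is a series
$$\Q_2=\iota(W+j+a_4+a_6+\cdots),\qquad j\in\Gamma(\wedge^2E),\quad a_{2n}\in\A_{2n}(M),$$
such that $\{\Q_2,\Q_2\}=2\bP$. Two of them are equivalent if they are related by a canonical transformation $e^{\operatorname{ad}Y}$ with $Y\in\prod_{n\geq1}\F^{2n}$. The set of classes is $\Susy(M,W)$.
\end{Def}

In each degree the equation has finitely many terms. The powers of a world-sheet length which make $\Q_2$ homogeneous can be read from the degree, so we omit them. The transformations $e^{\operatorname{ad}Y}$ fix $\Q_1$, $\bP$ and $W$.

The ansatz of \cite{Z1,Z2} keeps only $j$. The result proved there is the following.

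\begin{pro}[Zabzine]\label{zab}
The functional $\bJ=\iota(j)$ satisfies $\{\bJ,\bJ\}=2\bP$ if and only if the endomorphism $\J=j_{(0)}$ of $E$ is a generalized complex structure.
\end{pro}

Two finite expressions show that other solutions exist. In both we take $H=0$.

\begin{Exa}\label{massive}
Let $h$ be a nondegenerate quadratic form on $\R^k$, and put
$$\Q_2=\tfrac12\,\iota\big(h_{ab}\Phi^a\Phi^b+h^{ab}S_a\partial S_b\big).$$
It acts by $\Phi^a\mapsto h^{ab}\partial S_b$ and $S_a\mapsto h_{ab}\Phi^b$. The square of this transformation is $\partial$. The dimension $k$ may be odd.
\end{Exa}

\begin{Exa}
Let $M=M_0\times\R$ with $M_0$ arbitrary. Write $t$ for the last coordinate and $\psi$ for its momentum, and put
$$\Q_2=\iota\big(t(1+\psi\partial\psi)-\psi\,\partial\Phi^iS_i\big).$$
It acts by the Volkov--Akulov rule $\psi\mapsto1+\psi\partial\psi$, $\Phi^i\mapsto\psi\partial\Phi^i$, whose square is $\partial$. The functional $\{\Q_2,\Q_2\}-2\bP$ is linear in $(t,S_i)$ and acts trivially on the conjugate fields $(\psi,\Phi^i)$. Hence it vanishes.
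\end{Exa}

In general the degree zero part of the algebra is $\{\iota(W),\iota(j)\}=0$. By (\ref{bracket}) it says that
\begin{equation}\label{conj}
(DW)_{(0)}j=-j_{(0)}dW=dW'
\end{equation}
for a function $W'$, unique up to a constant. Thus $dW'$ vanishes wherever $dW$ does.

Recall that $W$ is Morse--Bott if its critical set $Z$ is a submanifold and the Hessian is nondegenerate in the normal directions. The components of $Z$ may have different dimensions. A constant function is Morse--Bott, with $Z=M$.

\begin{Thm}\label{A}
Let $W$ be a Morse--Bott function with nonempty critical manifold $Z$. There is a bijection
$$\Susy(M,W)\;\cong\;H^0(Z,\R)/\R\;\times\;\{\text{extended generalized complex structures on }Z\}.$$
The first component is $W'|_Z$. The generalized complex structure on $Z$ is obtained from $j$ by setting the fields normal to $Z$ equal to zero. In particular, $W$ is the superpotential of a local $N=2$ supersymmetry if and only if $Z$ admits a generalized complex structure twisted by $H|_Z$.
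\end{Thm}

Every manifold has a Morse function with a critical point, so we obtain the following.

\begin{cor}
For every $M$ and $H$ the space $\Pi T^*\mathcal LM$ admits a local $N=2$ supersymmetry. If $W$ is a Morse function with $m\geq1$ critical points, then $\Susy(M,W)\cong\R^{m-1}$.
\end{cor}

This applies to $S^4$, to odd dimensional manifolds and to nonorientable ones, none of which is generalized complex. The rest of the Lecture proves Theorem \ref{A}.

\subsection{BRST operators}

Fix a generalized complex structure $\J$, with generator $\bJ=\iota(j)$, and complexify the densities. We need the usual topological twist \cite{KL,Z2,HZ}. We derive it in a way which will also apply after quantization.

\begin{pro}\label{twist}
There is a bigrading $\A_n\otimes\C=\bigoplus_{r+s=n}\A^{r,s}$, with $r,s\geq0$ and $\A^{0,s}=\Gamma(\wedge^s\bar L)$, which has the following properties.
\begin{itemize}
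\item[(i)] $D=q+\bar q$, where $q$ and $\bar q$ are derivations of bidegrees $(0,1)$ and $(1,0)$. They satisfy $q^2=\bar q^2=0$ and $[q,\bar q]=\partial$, and $\bJ$ acts as $i(q-\bar q)$.
\item[(ii)] On $\A^{0,\bullet}$ we have $q=d_L$, and $\iota:\mathfrak a\to\F\otimes\C$ preserves brackets.
\end{itemize}
\end{pro}

\pf Choose dual local frames $l_a$ of $L$ and $\bar l^a$ of $\bar L$. Put $u=\bar l^al_a=ij$ and $R=u_{(0)}$, and call the eigenvalues of $R$ charges. Functions have charge $0$, the $\bar l^a$ have charge $1$, and the $l_a$ have charge $-1$.

The operator $(DS_\mu)_{(0)}$ acts on the frame by a skew matrix. Subtracting a suitable bilinear in the frame from $DS_\mu$, we get a density $p_\mu$ which has zero brackets with all $l_a,\bar l^a$. Any density with this property has charge zero. Locally the algebra is generated, under products and $\partial$, by functions, $l_a$, $\bar l^a$ and $p_\mu$. Hence $R$ is diagonalizable.

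Define $(r,s)$ by letting $r+s$ be the degree and $s-r$ the charge. Then $\bar l^a$ has bidegree $(0,1)$, $l_a$ has bidegree $(1,0)$, and $p_\mu$ and $\partial$ have bidegree $(1,1)$. This gives the bigrading and identifies $\A^{0,\bullet}$. The operation $a_{(n)}b$ lowers the sum of the bidegrees by $(n+1,n+1)$.

Split $D$ into components $D_m$ of charge $m$. Each is a derivation of all the operations, and $m$ is odd. For $l,l'\in\Gamma(L)$ and $e\in\Gamma(E\otimes\C)$, applying $D$ to $l_{(0)}e$ and using (\ref{courant}) gives
\begin{equation}\label{cartan}
l'_{(0)}l_{(0)}De=(l*e,l')-l'\big((l,e)\big).
\end{equation}
The left side detects exactly the component of $De$ in $\Gamma(\wedge^2\bar L)$.

Let $m\geq3$. Then $D_m$ lowers $r$, so it kills functions and $\bar l^a$, and it maps $l_a$ into $\Gamma(\wedge^2\bar L)$. For $e\in\Gamma(L)$ the right side of (\ref{cartan}) vanishes by integrability, so $D_ml_a=0$. It follows that $D_mp_\mu$ has zero brackets with the frame. Its charge is then both $0$ and $m$, so it vanishes. Thus $D_m=0$, and $D_{-m}=0$ by conjugation.

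Put $q=D_1$ and $\bar q=D_{-1}$. The relations in (i) are the components of $D^2=\partial$, and $(Dj)_{(0)}=-i[D,R]=i(q-\bar q)$.

For $e\in\Gamma(\bar L)$, invariance of the pairing turns the right side of (\ref{cartan}) into $(d_Le)(l,l')$. Also $qf=d_Lf$ for functions. So $q=d_L$ on $\A^{0,\bullet}$. Finally, for $a,b\in\A^{0,\bullet}$ consider $(-1)^{|a|+1}(Da)_{(0)}b$. It lies in $\A^{0,\bullet}$ and is a derivation in $b$. It is graded antisymmetric, as one sees by applying $D$ to $a_{(0)}b=0$; the higher operations do not contribute because they would have $r<0$. By (\ref{courant}) it is the Schouten bracket of $\bar L$. Now use (\ref{bracket}). $\Box$

\begin{pro}\label{acyclic}
The complex $(\A^{r,\bullet}(M),q)$ is acyclic for $r>0$.
\end{pro}

\pf Put $\eta=(\bar qu)_{(1)}=[\bar q,u_{(1)}]$ and $T=[q,\eta]=(q\bar qu)_{(1)}$. We show that $T$ is multiplication by $r$. It is a derivation of the product, and
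$$[q,T]=0,\qquad[\bar q,T]=(\partial\bar qu)_{(1)}=-[\bar q,R]=-\bar q .$$
Multiplication by $r$ has the same properties. So it suffices to compare the two on $\A_0$ and $\A_1$.

The operator $u_{(1)}$ kills functions $f$, the frame, $\partial f$ and $p_\mu$. Hence it kills everything of degree at most two. Therefore $\eta$ kills $\A_0$, $\A_1$ and their products, which gives $Tf=0$ and $T\bar l^a=0$. Since $\bar ql_a\in\Gamma(\wedge^2L)$, the density $q\bar ql_a$ lies in $\A_1\cdot\A_2$. Thus
$$Tl_a=-u_{(1)}\bar qql_a=-u_{(1)}(\partial l_a-q\bar ql_a)=-Rl_a=l_a .\qquad\Box$$

\subsection{Vanishing superpotential}

Let $W=0$. The lowest term $\bJ$ of $\Q_2$ is then gauge invariant and satisfies the algebra by itself. By Proposition \ref{zab} it is given by a generalized complex structure. The remainder $\Q_2-\bJ$ is a solution of the type $+1$ problem $(\F,\{\bJ,\cdot\})$, which we denote by $\F_\J$.

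On $\G\otimes\C$ the operators $q$ and $\bar q$ anticommute. On $\F\otimes\C$ their sum vanishes, so there $\{\bJ,\cdot\}=2iq$. In particular
\begin{equation}\label{chain}
\{\bJ,\iota(b)\}=-2i\,\iota(d_Lb),\qquad b\in\mathfrak a .
\end{equation}
Let $\G_r$ be the image of $\A^{r,\bullet}(M)$ in $\G\otimes\C$, with differential $2iq$. Consider the exact sequence
$$0\to\A^{r-1,\bullet}(M)/\text{constants}\xrightarrow{\ \partial\ }\A^{r,\bullet}(M)\to\G_r\to0 .$$
By Proposition \ref{acyclic}, $\G_r$ is acyclic for $r\geq2$. For $r=1$ the connecting map is bijective. Since $q\bar qb=\partial b$ when $qb=0$, we obtain
\begin{equation}\label{Gone}
H^{k+1}(L)\xrightarrow{\ \sim\ }H^k(\G_1),\qquad[b]\mapsto\Big[\int\bar qb\Big],\qquad k\geq0 .
\end{equation}

\begin{pro}\label{linear}
The map $H^{k+1}(L)\to H^k(\F_\J)$, $[b]\mapsto[2\re\iota(b)]$, is surjective for all $k$. For $k\geq1$ it is bijective, and so is the map $H^k(\F_\J)\to H^k(\G_1)$ induced by projection.
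\end{pro}

\pf The boundaries in $\F\otimes\C$ form the space $q\bar q(\G\otimes\C)$. A cycle is killed by both $q$ and $\bar q$, and so is each of its bihomogeneous components $\int a$. Write $qa=\partial b$ and $\bar qa=\partial b'$, with $b,b'$ bihomogeneous. Since $\partial$ is injective in positive degrees,
$$qb=0,\qquad\bar qb'=0,\qquad a=\bar qb+qb'.$$
Hence $\int a=\iota(b)+\iota(b')$. If $b$ has $r>0$, then $b$ is $q$-exact by Proposition \ref{acyclic}, and $\iota(b)$ is a boundary. Otherwise $b$ is a $d_L$-closed section of $\wedge^\bullet\bar L$. The conjugate statements hold for $b'$. Taking real parts proves surjectivity.

For a cycle $b\in\mathfrak a^k$ we have $2\re\iota(b)=\int\bar qb+\int q\bar b$. The second term lies in $\G_{k+1}$. For $k\geq1$ the composition of our two maps is therefore the isomorphism (\ref{Gone}), so both are bijective. $\Box$

\medskip
The map $2\re\iota$ does not preserve brackets in general, because $\iota(\mathfrak a)$ need not commute with its conjugate. The next argument gets around this.

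\begin{pro}\label{massless}
There is a bijection $\MC(\F_\J)\cong\MC(\mathfrak a)$. Hence Theorem \ref{A} holds for $W=0$.
\end{pro}

\pf We have $\{\G_r,\G_{r'}\}\subset\G_{r+r'-1}$. So $\G_0\oplus\G_1$ is a subalgebra, and its projection to $\G_1$ is a morphism. Let $\Omega=\R[\tau,d\tau]$ be the polynomial de Rham algebra of the line. Define the real differential graded Lie algebra
$$\mathfrak p=\{\gamma\in\G\otimes\C\otimes\Omega:\ \gamma(0)\in\F,\ \ \gamma(1)\in\G_0\oplus\G_1\}.$$
There are three morphisms
\begin{equation}\label{zigzag}
\F_\J\longleftarrow\mathfrak p\longrightarrow\G_1\longleftarrow(\mathfrak a,-2i\,d_L).
\end{equation}
The first is $\gamma\mapsto\gamma(0)$, the second is the projection of $\gamma(1)$, and the third is $b\mapsto\int\bar qb$. The third is a morphism because it is the projection of $\iota$.

The first map is surjective. Its kernel is
$$(\G_0\oplus\G_1)\otimes\Omega_0\ \oplus\ \bigoplus_{r\geq2}\G_r\otimes\Omega_{01},$$
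where $\Omega_0$ is the kernel of evaluation at $0$, and $\Omega_{01}$ the kernel of evaluation at both $0$ and $1$. This is acyclic, since $\Omega_0$ and the $\G_r$ with $r\geq2$ are.

The two evaluations are homotopic as maps to $\G\otimes\C$. So on cohomology the second map is the first followed by the projection of Proposition \ref{linear}. Together with (\ref{Gone}), this shows that all three maps are bijective on $H^k$ for $k\geq1$. Apply Proposition \ref{compare}, and remove the factor $-2i$ by rescaling $\mu$. $\Box$

\begin{Exa}\label{holo}
Let $M$ be complex and $H=0$. For holomorphic multivector fields $\mu,\mu'$, the functionals $\iota(\mu)$ and $\overline{\iota(\mu')}$ commute, since one involves only the fields $(z,S_z)$ and the other only their conjugates. So if $\mu$ is even and $[\mu,\mu]=0$, then by (\ref{chain})
$$\Q_2=\bJ+\re\iota(\mu)$$
is a supersymmetry. One may take for $\mu$ a holomorphic function. One may also take a nonzero holomorphic four-vector on $\C P^4$. By Proposition \ref{linear}, the resulting $\Q_2$ is not equivalent to any generator of the form $\iota(j)$.
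\end{Exa}

\subsection{Localization at the critical set}

Now let $W$ be arbitrary and put $\delta=(DW)_{(0)}$. This is a square zero derivation of degree $-1$. It anticommutes with $D$, and
\begin{equation}\label{koszul}
\delta\Phi^\mu=0,\qquad\delta S_\mu=\partial_\mu W .
\end{equation}
For $\Q_2=\iota(W)+X$ the supersymmetry algebra reads $\delta X+\frac12\{X,X\}=\bP$. Thus
$$\Susy(M,W)=\MC(\F,\delta,\bP),$$
a problem of type $-1$. Neither this set nor the cohomology in degrees $k\geq1$ changes if we replace $\F$ by the subalgebra $\F_+=\ker(\delta|_{\F^1})\oplus\bigoplus_{k\geq2}\F^k$.

\begin{pro}\label{local}
Suppose that the critical set $Z$ of $W$ is a nonempty submanifold, with tubular neighbourhood $N$. Put $K=H^0(Z,\R)/\R$. Then restriction to $N$, together with $W'|_Z$, gives a bijection
$$\Susy(M,W)\cong\Susy(N,W)\times K .$$
\end{pro}

\pf On $M\setminus Z$ there is a vector field $e$ with $\delta e=e(W)=1$. Multiplication by $e$ contracts the complexes $\A(M\setminus Z)$ and $\A(N\setminus Z)$. By the Mayer--Vietoris sequence, $\A(M)\to\A(N)$ is a quasi-isomorphism.

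Write $\bar\A(M)=\A(M)/\R$ and $\bar\A(N)=\A(N)/H^0(N,\R)$. Evaluate the degree zero part of a density at one chosen point in each component of $Z$. This kills the images of $\delta$ and $D$, and it splits off the locally constant functions on $N$. So we have a quasi-isomorphism
$$\bar\A(M)\to\A(N)/\R\cong\bar\A(N)\oplus K .$$
It commutes with $D$, where $\delta=D=0$ on $K$.

The map $D:\bar\A\to\bar\A$ is injective with cokernel $\F$, so $\F$ is quasi-isomorphic to its cone. Consequently $H(\F(M))$ is the sum of $H(\F(N))$ and two copies of $K$, in degrees $-1$ and $1$. A cycle of degree one in the cone is a pair $(j,W')$ with $\delta j=DW'$, as in (\ref{conj}). Its component in $K$ is $W'|_Z$.

Regard $K$ as an abelian Lie algebra in degree one. Brackets in $\F_+$ have degree at least two, so $\F_+(M)\to\F_+(N)\oplus K$ is a morphism. We have just shown that it is an equivalence, and Proposition \ref{compare} applies. $\Box$

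\subsection{Reduction to the critical manifold}

It remains to eliminate the fields normal to $Z$.

\begin{pro}\label{reduce}
If $W$ is Morse--Bott, then $\Susy(N,W)\cong\Susy(Z,0)$ for a suitable tubular neighbourhood $N$ of $Z$.
\end{pro}

\pf By the Morse--Bott lemma, we may take for $N$ a disc neighbourhood of the zero section in the normal bundle, with
$$W=W|_Z+\tfrac12h(y,y).$$
Here $h$ is a nondegenerate fibre metric, possibly indefinite. After a $b$-transform vanishing along $Z$, we may assume that $H$ is pulled back from $Z$. We use Darboux charts with coordinates $x^i$ on $Z$ and linear fibre coordinates $y^a$ in which $h_{ab}$ is constant. The normal fields are $y^a$, $S_a$ and their derivatives.

We first compute the cohomology of the densities. In such a chart (\ref{koszul}) becomes
$$\delta(D^kS_a)=(-1)^kh_{ab}D^ky^b,\qquad k\geq0,$$
and $\delta$ kills the other generators. Each $k\geq1$ contributes a polynomial Koszul complex with cohomology $\R$. The case $k=0$ is the Koszul resolution of $C^\infty(Z)$. So the cohomology is locally the algebra of densities in $x^i$ and $S_i$. The class of a cycle is found by setting the normal fields equal to zero.

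Under a change of normal frame, $S_i$ changes by a term $A_i^{ab}(x)h_{bc}y^cS_a$ with $A_i^{ab}$ antisymmetric. This term equals $\frac12\delta(A_i^{ab}S_bS_a)$. Thus the transition maps induced on cohomology agree with those of $Z$ on functions and on $S_i$. They commute with $D$ and with products, so they agree everywhere. The cohomology sheaf is therefore the sheaf of densities of $(Z,H|_Z)$, with all its operations. Neither these sheaves nor the $\A_n$ have higher sheaf cohomology. Since the manifolds are finite dimensional, the hypercohomology spectral sequence gives
$$H(\A(N),\delta)=\A(Z).$$
The locally constant functions on $N$ and on $Z$ are the same, and $D$ is injective on $\A(Z)$ modulo them. The long exact sequence of $0\to\bar\A\to\bar\A\to\F\to0$ then gives $H(\F(N),\delta)=\F(Z)$.

To realize this isomorphism by morphisms we use a second grading. Give $D^ky^a$ weight $1$, give $D^kS_a$ weight $-1$, and give the other fields weight $0$. Transition maps, brackets and $D$ preserve weight, while $\delta$ raises it by two. Let $\F^{[m]}$ be the space of superspace integrals of densities which are polynomial in $y$ and have weight $m$. The computation above applies equally to these polynomial densities, viewed as sheaves on $Z$. It shows that $\bigoplus_m\F^{[m]}$ has cohomology $\F(Z)$, all of it in weight zero.

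Now put
$$\mathfrak t=\ker\big(\delta|_{\F^{[0]}}\big)\oplus\F^{[-2]}\oplus\F^{[-4]}\oplus\cdots .$$
This is a subalgebra stable under $\delta$. It contains $\bP$, since the gluing in $(\ast)$ can be carried out in weight zero. Restriction to $N$ and passage to the weight zero cohomology class are quasi-isomorphisms of Lie algebras
$$(\F(N),\delta)\longleftarrow(\mathfrak t,\delta)\longrightarrow(\F(Z),0).$$
The image of $\bP$ on the right acts on $\A(Z)$ as $\partial$. By $(\ast)$ it is the translation generator of $Z$. So both maps are equivalences, and
$$\Susy(N,W)\cong\MC(\F(Z),0,\bP)=\Susy(Z,0).\qquad\Box$$

Propositions \ref{local} and \ref{reduce}, with Proposition \ref{massless} applied to each component of $Z$, give the bijection of Theorem \ref{A}. To identify the structure on $Z$, write $W'-W'|_Z=\delta e$ on $N$, with $e=e^aS_a$. Then $j+De$ is a $\delta$-cycle representing $\iota(j)$, and $De$ vanishes when the normal fields do. So its class is $j$ with the normal fields set to zero. This completes the proof of Theorem \ref{A}.

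\lecture{3}

We now apply the same methods to two further questions. The first is which degenerate critical points can occur. The second is whether the supersymmetries survive quantization.

\subsection{Degenerate critical points}

A critical point has finite Milnor number if the Taylor series of the functions $\partial_\mu W$ generate an ideal of finite codimension. Such a point is isolated. By Tougeron's theorem \cite{AGV}, the germ of $W$ is then determined, up to a change of coordinates, by a finite part of its Taylor series.

\begin{Thm}\label{B}
Let $W$ be the superpotential of a local $N=2$ supersymmetry. Then at every critical point there are formal coordinates $(y,z)\in\R^k\times\C^n$ in which
\begin{equation}\label{normal}
W=\mathrm{const}+\tfrac12h(y,y)+\re w(z),
\end{equation}
with $h$ nondegenerate and $w\in\C[[z]]$ vanishing to order at least three.

Conversely, suppose that a smooth function $W$ has a nonempty critical set, and that each critical point has finite Milnor number and the formal normal form (\ref{normal}). Then $\Susy(M,W)\neq\emptyset$.
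\end{Thm}

\pf Take Taylor series of all coefficients in a Darboux chart centred at the critical point. By the splitting lemma we may assume that $W=\frac12h(y,y)+W_1(x)$, where $W_1$ vanishes to third order.

We first remove $y$. Let $\F(x,y)$ and $\F(x)$ be the algebras of functionals with formal coefficients. Let $\F^{\rm ev}\subset\F(x,y)$ consist of those which are invariant under $(y^a,S_a)\mapsto(-y^a,-S_a)$. Its elements which contain these fields are at least quadratic in them, so they form an ideal. Inclusion and setting these fields to zero are therefore morphisms of type $-1$ problems
$$\F(x,y)\longleftarrow\F^{\rm ev}\longrightarrow\F(x).$$
The odd derivation $D^my^a\mapsto(-1)^mh^{ab}D^mS_b$ anticommutes with $D$. Its commutator with $\delta$ counts the factors $D^my^a$ and $D^mS_a$. So both morphisms are equivalences, and $W_1$ is the superpotential of a supersymmetry $\Q_2$ in the formal variables $x$.

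Next we change the grading. If a functional has degree $d$ and is homogeneous of order $m$ in the fields $\Phi,S$, define its level to be $d+4(m-2)$. Levels add under the bracket and have the same parity as degrees. The level of $\bP$ is two. The only odd functionals of order one are the $\iota(x^i)$, and $W_1$ starts at order three. Hence
$$\Q_2=\bJ_0+(\text{terms of level}\geq3),$$
where $\bJ_0$ has degree one and constant coefficients. It follows that $\{\bJ_0,\bJ_0\}=2\bP$. So $\bJ_0$ defines a linear generalized complex structure. After a constant $b$-transform this is the product of a complex vector space $V$ and a symplectic vector space \cite{Gua}. The difference $\Q_2-\bJ_0$ solves the type $+1$ problem formed by the polynomial functionals, graded by level, with differential $\{\bJ_0,\cdot\}$.

Let $\mathfrak h$ be the algebra of polynomial holomorphic multivector fields on $V$ modulo constant functions, with zero differential. As in Example \ref{holo}, $2\re\iota$ is a morphism from $\mathfrak h$ to this problem. We claim that it is a quasi-isomorphism.

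The proofs of Propositions \ref{acyclic} and \ref{linear} apply to polynomial coefficients. By the polynomial Dolbeault and Poincar\'e lemmas, $H(L)$ then consists of the holomorphic multivector fields on $V$. This gives surjectivity for all $d$, and injectivity for $d\geq1$. For $d=-1$ there are no boundaries, and a holomorphic function with constant real part is constant. For $d=0$ a boundary acts on functions by a vector field tangent to the symplectic factor, so it cannot come from a nonzero holomorphic vector field on $V$. The claim follows.

By Proposition \ref{compare}, $\Q_2$ is gauge equivalent to $\bJ_0+\re\iota(w+\mu_2+\mu_4+\cdots)$, where $w$ and the $\mu_{2m}$ are formal and holomorphic. The gauge generators have positive level and even degree $d\geq0$. Those with $d>0$ do not affect the superpotential. Those with $d=0$ act on it by formal vector fields vanishing to second order. So $W_1=\re w$ after a formal change of coordinates. The symplectic factor has even dimension, and we count its coordinates among the $z$. This proves (\ref{normal}).

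For the converse, Tougeron's theorem gives smooth coordinates on a ball around each critical point in which (\ref{normal}) holds with $w$ a polynomial. On this ball $H$ is exact and can be removed. The sum of the generator of Example \ref{massive} in $y$ and the generator $\bJ+\re\iota(w)$ of Example \ref{holo} in $z$ is a supersymmetry with superpotential $W$. Apply Proposition \ref{local} to a disjoint union $N$ of such balls. $\Box$

\begin{Exa}
On a surface the singularity $x_1^3-3x_1x_2^2$ is allowed. The singularity $x_1^3+x_2^3$ is not, since a nonzero cubic $\re(az^3)$ has three real linear factors. So outside the Morse--Bott case the critical set alone does not decide existence.
\end{Exa}

\subsection{Quantum $N=2$ supersymmetry}

The densities are quantized by the twisted chiral de Rham complex $\A^\hbar$ \cite{MSV,BHS,Hel,EHKZ}. It is a graded sheaf of vertex algebras with an odd derivation $D$, $D^2=\partial$. In a Darboux chart it is the free $\beta\gamma bc$ system with smooth coefficients, whose basic commutators are $\hbar$ times the classical brackets. The charts are glued by the classical formulas for $\Phi$ and $S$.

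Products are now normally ordered. For $n\geq0$ we let $a_{(n)}$ be the usual vertex algebra operation divided by $\hbar$. Then (\ref{courant}) holds unchanged, and $D$ and $a_{(0)}$ are still derivations of all the operations. The parameter $\hbar$ may be a nonzero real number or a formal variable. In the latter case we work over $\R[[\hbar]]$. We define $\G^\hbar$, $\F^\hbar$ and quantum supersymmetries as in subsection \ref{setup} and Definition \ref{defsusy}, with $j$ now any density of degree two.

\begin{Thm}\label{C}
Let $W$ be a Morse--Bott function with nonempty critical manifold $Z$.
\begin{itemize}
\item[(i)] If $Z$ is generalized complex, then for every value of $\hbar$ there is a quantum $N=2$ supersymmetry with superpotential $W$. For $W=0$ it can be chosen homogeneous of degree one, so that no infinite series occurs.
\item[(ii)] Over $\R[[\hbar]]$, every local $N=2$ supersymmetry with superpotential $W$ is the classical limit of a quantum one.
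\end{itemize}
\end{Thm}

\pf We go through the steps of Lecture 2.

In a Darboux chart, applying creation operators to functions identifies quantum densities with classical ones. In this basis $D$ and $\partial$ are given by the classical formulas. So is $\delta$ when $W$ is quadratic, since it then acts linearly on the modes of the free fields. Filter each $\A^\hbar_n$ by the number of factors $D^kS$. The filtration is finite and independent of the chart. Each contraction removes one such factor, so the associated graded sheaf and its operations are classical. It follows that $\A^\hbar_n$ has no higher sheaf cohomology. By induction on the filtration, a density of positive degree with $a_{(0)}=0$ is locally a total derivative. Hence $(\ast)$ holds. It provides $\Q_1$ and $\bP$, and the description of $\F$ in subsection \ref{setup} is unchanged.

Let $\J$ be a generalized complex structure, and let $u=\bar l^al_a$ be normally ordered. The frame consists of free fermions which commute with functions. Under a change of frame $\bar l\mapsto g\bar l$, Wick's theorem gives, as in \cite{HZ},
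$$u\mapsto u+\hbar\operatorname{tr}(g^{-1}\partial g)=u+\hbar\,\partial\log\det g .$$
The correction is locally a total derivative, so $R=u_{(0)}$ is globally defined. The proof of Proposition \ref{twist} uses only the local generators, formula (\ref{courant}), skew-symmetry, and the derivation properties of $D$ and $a_{(0)}$. It therefore applies, and gives $D=q+\bar q$.

The real derivation $i(q-\bar q)$ is locally $(-iDu)_{(0)}$. It anticommutes with $D$ and squares to $\partial$. By $(\ast)$ it has a global generator $\bJ^\hbar$ of degree one, with
$$\{\Q_1,\bJ^\hbar\}=0,\qquad\{\bJ^\hbar,\bJ^\hbar\}=2\bP .$$
This proves (i) for $W=0$.

The proofs of Propositions \ref{local} and \ref{reduce} also apply. Normally ordered multiplication by $e$ is still a contracting homotopy, because $\delta$ is a derivation and $\delta e=1$. Near $Z$ the function $W$ is quadratic, so the Koszul complex is the classical one. The formula for the change of normal frame involves only mutually commuting fields. The required vanishing of sheaf cohomology was shown above. Thus the quantum problem on $M$ reduces to the quantum problem on $Z$ with $W=0$, which proves (i).

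For formal $\hbar$ these reductions commute with the classical limit, and $K$ is replaced by $K[[\hbar]]$. So it is enough to prove (ii) for $W=0$. The diagram (\ref{zigzag}) can be formed using $\bJ^\hbar$, since its construction needs only Proposition \ref{twist}. We complete tensor products $\hbar$-adically, and the last term becomes $\mathfrak a[[\hbar]]$, with undeformed differential and bracket.

In each degree the terms of this diagram are complete and have no $\hbar$-torsion, and modulo $\hbar$ they are the classical terms. For densities this follows from the vanishing of $H^1$. It passes to $\G^\hbar$ and $\F^\hbar$ because $\partial$ and $D$ remain injective modulo constants at $\hbar=0$. It then passes to the summands $\G^\hbar_r$ and to the path algebra.

The classical maps are bijective on $H^k$ for $k\geq1$, so their cones are exact in these degrees. Solving order by order in $\hbar$, we see that the quantum cones are exact there too. The quantum maps are thus bijective on $H^k$ for $k\geq2$, and Proposition \ref{compare} gives
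$$\MC(\F^\hbar,\{\bJ^\hbar,\cdot\})\cong\MC(\mathfrak a[[\hbar]]),$$
compatibly with the classical limit. Every solution in $\mathfrak a$ is also a solution in $\mathfrak a[[\hbar]]$, so every classical class lifts. Gauge transformations lift as well, since $\F^\hbar\to\F$ is surjective. Hence every classical generator lifts. $\Box$

\medskip
The theorem concerns supercharges. The generalized Calabi--Yau hypothesis of \cite{HZ} yields more, namely globally defined currents forming a superconformal algebra. The argument above shows that this hypothesis is unnecessary for the $N=2$ algebra of \cite{Z1,Z2}.

\subsection{Summary}

Once all local terms are allowed, a second supersymmetry places no restriction on the target manifold. Its geometric content is concentrated at the critical set of the superpotential. In the Morse--Bott case this content is an extended generalized complex structure, together with the critical values of the conjugate function $W'$, and there is no obstruction to quantization. At critical points of finite Milnor number, existence is decided by the normal form (\ref{normal}).

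We have not shown that the derivative expansions converge or terminate, apart from the explicit examples. For critical sets which are neither Morse--Bott nor of finite Milnor number we have only a necessary condition. We have also left aside boundaries, and the question of which Hamiltonians are invariant under the new generators.

\end{document}
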